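\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Periodic points of cubic polynomials]{An open image theorem for periodic points of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

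\begin{abstract}
Let $K$ be a function field of characteristic $0$ and let $f\in K[x]$ be a non-isotrivial cubic polynomial. The Galois group of the points of exact period $n$ embeds into a wreath product $(\Z/n\Z)\wr S_{r_n}$. We prove that, for all large $n$, the $n$th dynatomic polynomial of $f$ is irreducible and its Galois group has index at most $n$ in this wreath product, unless $f$ is conjugate to $x^3+\gamma x$ or to $x(x-\gamma)^2$. Both exceptions are necessary and the bound on the index is sharp. This is a dynamical analog of the theorems of Igusa and Serre on the $\ell$-torsion of an elliptic curve for large $\ell$. The proof is unconditional.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $K$ be a field of characteristic $0$ and let $f\in K[x]$ have degree $d\geq 2$. Let $P_n\subset\Kbar$ be the set of points of exact period $n$, and let $r_n=|P_n|/n$. For all but finitely many $n$, the \emph{dynatomic polynomial}
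\[
\Phi_n(x)=\prod_{e\mid n}(f^e(x)-x)^{\mu(n/e)}
\]
is separable and its set of roots is $P_n$. The group $G_n=\Gal(K(P_n)/K)$ commutes with $f$, so it embeds into
\[
\Aut(P_n)\cong(\Z/n\Z)^{r_n}\rtimes S_{r_n}.
\]
Adding the $r_n$ coordinates gives a homomorphism $\Aut(P_n)\to\Z/n\Z$, whose kernel we call $\Aut^0(P_n)$. Let $G_\infty\subset\prod_n\Aut(P_n)$ be the Galois group of the field generated by all periodic points.

Serre's Open Image Theorem \cite{Serre}, like Igusa's earlier theorem over function fields \cite{Igusa}, makes two assertions: the $\ell$-adic image is open for every $\ell$, and it is maximal for all large $\ell$. Bridy and Tucker \cite{BT} proved an analog of the first for cubic polynomials. They gave necessary and sufficient conditions for the Galois group of one tree of preimages to have finite index, unconditionally over function fields. The analog of the second assertion concerns the groups $G_n$ for large $n$, and it is the subject of this paper.

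For $f=x^d+t$ over $\C(t)$ one has $G_n=\Aut(P_n)$, by work of Bousch \cite{Bousch}, Lau--Schleicher \cite{LS} and Morton \cite{Morton}; see also \cite{BuffTan,GaoOu}. In that family the curves $\Phi_n=0$ are smooth. In an arbitrary family they need not be, and much less is known. Ji and Xie \cite{JX2} recently showed that the genus and gonality of their components tend to infinity. Irreducibility has been posed as a question even over Milnor's curves $\mathcal S_p$ of cubics with a periodic critical point \cite{AK}.

We treat all families of cubic polynomials. Recall that $f$ is \emph{isotrivial} if it is conjugate over $\Kbar$ to a polynomial whose coefficients are algebraic over the field of constants.

\begin{thm}\label{main}
Let $K$ be a function field of transcendence degree one over a field of characteristic $0$. Let $f\in K[x]$ be a cubic polynomial that is not isotrivial. The following are equivalent:
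\begin{enumerate}
\item There is no $\gamma\in\Kbar$ such that $f$ is conjugate over $\Kbar$ to $x^3+\gamma x$ or to $x(x-\gamma)^2$.
\item The polynomial $\Phi_n$ is irreducible over $K$ for all large $n$.
\item The group $G_n$ contains $\Aut^0(P_n)$ for all large $n$.
\item The group $G_\infty$ contains an open subgroup of the closed commutator subgroup of $\prod_n\Aut(P_n)$.
\end{enumerate}
\end{thm}

One cannot replace $\Aut^0(P_n)$ by $\Aut(P_n)$; see Remark~\ref{sharp}. In geometric terms we obtain the following, which answers the question of \cite{AK} for large periods.

\begin{cor}
Let $C$ be an irreducible complex curve in the $(a,b)$-plane of polynomials $x^3-3a^2x+b$, other than $b=0$ and $b=\pm(2a^3-2a)$. Then the curve $\{\Phi_n=0\}\subset C\times\A^1$ is irreducible for all large $n$.
\end{cor}

As in \cite{BT}, we produce elements of the Galois group from ramification, and we use the dynamical Andr\'e--Oort theorem for cubics \cite{FG,GY} to separate the two critical points. Here, however, there is no tower on which to induct, and no stability hypothesis. Instead we compare two estimates for the resultant of a factor of $f^n(x)-x$ of degree $D\le 3^n/2$ with its cofactor. A computation at the places of bad reduction shows that the resultant has at least $\delta D$ poles. Its zeros come from singular points of the curve $f^n(x)=x$, and we show that there are only $o(D)$ of them, provided that $D\geq 3^{\theta n}$ with $\theta>1/2$. This a priori bound comes from an extremal length argument. The threshold $1/2$ is exactly right, since odd polynomials have factors of degree about $3^{n/2}$.

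Section~\ref{background} gives background, and Section~\ref{red} treats the two exceptional families and makes some reductions. The height estimates at places of bad reduction are in Section~\ref{heights}. Sections~\ref{equi} and~\ref{expansion} contain the analytic tools. We prove the a priori bound in Section~\ref{ram}, count singular points in Section~\ref{sing}, and prove Theorem~\ref{main} in Section~\ref{proof}.

\section{Background}\label{background}

Let $\Bbbk\subset\C$ be a number field, let $B$ be a smooth, geometrically irreducible affine curve over $\Bbbk$, and let $K=\Qbar(B)$. Let
\[
f(x)=x^3-3a^2x+b,\qquad a,b\in\Bbbk[B].
\]
We call the points at infinity of $B$ \emph{cusps}, and assume that each is a pole of $a$ or $b$. The letter $c$ always denotes one of the critical points $\pm a$. For nonzero $g\in\Qbar[B]$, the number of zeros of $g$ is $\deg g=\sum_v\log|g|_v$, where $v$ runs over the cusps. For a finite set $Y$ put $\disc Y=\prod_{z\neq z'}(z-z')$. The multiplier $\lambda=(f^n)'(z)$ of $z\in P_n$ satisfies
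\begin{equation}\label{mult}
\lambda-1=\prod_{z'\neq z}(z-z'),
\end{equation}
where $z'$ runs over the other roots of $f^n(x)-x$, with multiplicity.

We use the following standard facts; see \cite{DS,GY}. Normalize $dd^c$ by $dd^c\log|x|=\delta_0$. The Green function $\cG(t,x)$ on $B(\C)\times\C$ is plurisubharmonic, locally H\"older of some exponent $\alpha>0$, and vanishes exactly on the filled Julia sets. Locally uniformly in $t$,
\[
\cG=\tfrac12 3^{-j}\log(1+|f^j|^2)+O(3^{-j}).
\]
Put $T=dd^c\cG$. The equilibrium measure $\omega_t$ of $f_t$ satisfies $\int\log|x-y|\,d\omega_t(y)=\cG(t,x)$, and gives mass $O(\rho^\alpha)$ to discs of radius $\rho$. Put
\[
\cG_c(t)=\cG(t,c(t)),\qquad \mu_c=dd^c\cG_c,\qquad\mu=\mu_a+\mu_{-a}.
\]
The support of $\mu_c$ is the set where $c$ is active, and $\supp\mu$ is the bifurcation locus. Let $\cG_v$ be the $v$-adic Green function at a cusp $v$, and let $h_v=\cG_v(a)+\cG_v(-a)$. Then $\mu$ has total mass $h=\sum_vh_v>0$.

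A complex cubic polynomial has at most two non-repelling cycles, and each cycle of parabolic petals attracts an infinite critical orbit. In particular $\lambda\neq1$ on $P_n$ for large $n$.

\begin{thm}[\cite{FG}, {\cite[Theorem 1.2]{GY}}]\label{DAO}
If $f_t$ is postcritically finite for infinitely many $t$, then $b=0$, or one of $\pm a$ is preperiodic for $f$, or $f^i(a)=f^j(-a)$ for some $i,j\geq0$.
\end{thm}

Throughout, $n$ is large, and $C,\delta$ denote positive constants, independent of $n$, that may change from line to line.

\section{Reductions and Obstructions}\label{red}

\begin{prop}\label{obstr}
In Theorem~\ref{main} we have $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$.
\end{prop}
\begin{proof}
Assume (3) and let $n$ be large. The alternating group $A_{r_n}$ is not a composition factor of any $G_{n'}$ with $n'\neq n$. So the subgroup of $G_\infty$ acting trivially on all such $P_{n'}$ is a normal subgroup of $G_n$ with composition factor $A_{r_n}$. Such a subgroup contains the commutator subgroup of $\Aut(P_n)$, which gives (4). That commutator subgroup is transitive on $P_n$, so (4) implies (2).

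Suppose (1) fails, and let $n=2m$. In the first case, $f$ becomes odd after a translation over $K$. The roots of $f^m(x)+x$ have bounded multiplicity. Each lies in $P_n$ unless it is $0$ or a root of $f^{m/j}(x)+x$ for an odd $j>1$. So $\Phi_n$ has a nontrivial factor of degree at most $3^m$.

In the second case, just one critical point maps to a fixed point, since $f$ is not isotrivial. After a translation over $K$ we thus have $f=ex(x-\gamma)^2$ with $e,\gamma\in K$. Then $f^n(x)=xH(x)^2$ with $H=e^m\prod_{j<n}(f^j(x)-\gamma)$, so $f^n(x)-x=x(H-1)(H+1)$. Since $\deg\Phi_n=3^n-O(3^{n/2})$, it is reducible.
\end{proof}

It remains to prove $(1)\Rightarrow(3)$. We may enlarge $K$, so we assume that the constant field is algebraically closed and $f=x^3-3a^2x+b$. Then (1) says that
\begin{equation}\label{hyp}
b\neq0,\qquad f(a)\neq-2a,\qquad f(-a)\neq 2a.
\end{equation}
The curve and the functions $a,b$ are defined over a finitely generated $\Qbar$-algebra. Specializing at a general closed point preserves \eqref{hyp}, geometric irreducibility and non-isotriviality, and geometric monodromy groups can only shrink under specialization. So we may work in the setting of Section~\ref{background}.

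If $a=0$, then the Galois group over $\Qbar(b)$ is $\Aut(P_n)$ by \cite{LS,Morton}, and it is generated by inertia groups at finite places. For large $n$ the relevant places are unramified in $K$, because a given polynomial has a multiple root of $\Phi_n$ for only finitely many $n$. Hence $G_n=\Aut(P_n)$. \emph{From now on we assume \eqref{hyp} and $a\neq0$.}

\begin{lem}\label{equal}
If $\mu_a=\mu_{-a}$, then $f^i(a)=f^i(-a)$ for some $i$.
\end{lem}
\begin{proof}
By \cite[Proposition 2.5]{GY}, equality of the measures implies $\cG_a=\cG_{-a}$. Put $x_j=f^j(a)$ and $y_j=f^j(-a)$. Near each cusp, $x_1$ and $y_1$ lie in the domain of the B\"ottcher coordinate
\[
\varphi_t(x)=x-a^2x^{-1}+\tfrac13bx^{-2}+\cdots,
\]
and $\varphi_t(y_1)/\varphi_t(x_1)$ is a constant of modulus one. Let $\partial$ be a nonzero regular vector field on $B$. Since $\varphi_t^{-1}(w)=w+O(1/w)$, we obtain
\begin{equation}\label{wronsk}
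x_j\partial y_j-y_j\partial x_j=O(3^j)
\end{equation}
on a small circle around each cusp. By the maximum principle this holds on every compact subset of $B$.

Choose $t_1\in\supp\mu_a$ where $a$, $b$ and $\partial$ do not vanish. As $f_{t_1}$ is not conjugate to $x^3$, some iterate $f_{t_1}^q$ has a fixed point $p$ with multiplier $\xi$ of modulus greater than $3^q$ \cite[Theorem 3]{EL}. Moving $t_1$ slightly within $\supp\mu_a$, we may assume that $p$ is not postcritical. Then $p(t)$ has unramified iterated preimages $p_j(t)$ that converge to it geometrically, for $t$ near $t_1$. By Montel's theorem some $x_i-p$ has a zero near $t_1$, and the nearby zeros of $x_i-p_j$ are simple for large $j$. So there are infinitely many $t_0$ near $t_1$ at which some $x_i-p$ has a simple zero.

For such $t_0$, the functions $x_{i+jq}(t_0+\xi(t_0)^{-j}w)$ converge to a nonconstant entire function $F(w)$ with $F(0)=p$. The corresponding functions $y_{i+jq}$ are locally bounded because $\cG_a=\cG_{-a}$. By \eqref{wronsk}, each of their limits has the form $\zeta F$, and $\cG(t_0,\zeta x)=\cG(t_0,x)$ for all $x$. The expansion of $\varphi_{t_0}$ gives $\zeta^2=\zeta^3=1$. Thus $y_{i+jq}(t_0)$ converges to the repelling point $p$, so it eventually equals $p$, and $f_{t_0}$ is postcritically finite. Now apply Theorem~\ref{DAO}, noting that $b\ne0$ and $\mu_a=\mu_{-a}\neq0$.
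\end{proof}

\section{Height Estimates}\label{heights}

Fix a cusp $v$, and extend $|\cdot|=|\cdot|_v$ to a complete algebraically closed field containing $\Kbar$. Let $R=\max(|a|,|b|^{1/3})>1$ and $\Delta=\{|x|\leq R\}$. Changing the sign of $a$ if necessary, we have $|f(a)|=R^3$, so $\cG_v(a)=\log R$.

As in \cite{BH,Kiwi}, the maximal discs in $f^{-j}(\Delta)\subset\Delta$ are the \emph{discs of level $j$}. Let $U_j(x)$ be the one containing $x$ and let $\rho_j(x)$ be its radius. If there is none, put $U_j(x)=\{x\}$. On a disc of positive level, $f$ has degree $2$ if the disc contains $-a$, and degree $1$ otherwise. Write $|Q|_U$ for the supremum of $|Q|$ on $U$. Then $|f'|_\Delta\le R^2$ and $\rho_{j-1}(f(x))=\rho_j(x)|f'|_{U_j(x)}$.

\begin{lem}\label{sep}
For large $n$ and $z\in P_n$, we have $|\lambda-1|=\max(1,|\lambda|)$, and $|z-z'|\geq R^{-5n}$ for every other root $z'$ of $f^n(x)-x$.
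\end{lem}
\begin{proof}
Suppose $|\lambda-1|<1$. If $f^n$ had degree one on $U_j(z)$ for some $j\geq n$, then $|\lambda|=\rho_{j-n}(z)/\rho_j(z)>1$. So the cycle of $z$ meets $U=\bigcap_jU_j(-a)$. As $\lambda\neq0$, the set $U$ is a periodic disc of positive radius, of period $p\mid n$ say, and $f^p|_U$ reduces to a quadratic polynomial $g$. A point in the cycle of $z$ reduces to a point of the unique parabolic cycle of $g$. There is an $n_0$ such that the points of this cycle are multiple roots of $g^{n/p}(x)-x$ only when $n_0\mid n$, and then the multiplicity does not depend on $n$. Hence $f^{n_0}(z)=z$, which is false for large $n$.

The map $f^n$ sends the disc of radius $R^{-2n}$ about $z$ into $\Delta$. So the linear term of the Taylor series of $f^n(x)-x$ at $z$ dominates when $|x-z|<R^{-5n}$.
\end{proof}

\begin{prop}\label{local}
Let $Y\subset P_n$ be nonempty and stable under $f$, and let $D=|Y|$.
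\begin{enumerate}
\item[(i)] We have $\log|\disc Y|\leq Dh_v\log_3D+O(D)$.
\item[(ii)] If $3^{n/2}\leq D\leq 3^n/2$, then $\sum_{z\in Y}\sum_{z'\notin Y}\log|z-z'|\geq\delta D$, where $z'$ runs over roots of $f^n(x)-x$.
\item[(iii)] If $D\geq3^{n/2}$ and $Y$ is stable under $G_n$, then
$\deg\prod_{z\in Y}(\lambda-1)\leq nDh+o(D)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q(x)=\prod_{z\in Y}(x-z)$. Let $de$ be the measure on closed discs $e\subset\Delta$ given by summing over the discs of radius $r$ and integrating against $dr/r$. For discs or points $U,U'\subset\Delta$,
\[
\log\diam(U\cup U')=\log R-\int_{e\supset U\cup U'}de.
\]
Let $\mathcal T_j$ be the set of discs $e$ containing a disc of level $j$. For $e\in\mathcal T_j$ let $\omega(e)$ be the proportion of the roots of $f^j$ lying in $e$, which does not depend on $j$. Put
\[
x_e=|Y\cap e|-D\omega(e),\qquad E_j=\int_{\mathcal T_j}x_e^2\,de.
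\]
The $E_j$ increase with $j$. A chain of discs in $\mathcal T_j$ has length $O(j)$. Comparing $\log|Q|$ with $D3^{-j}\log|f^j|$ by Cauchy--Schwarz, we get
\begin{equation}\label{Qbound}
\begin{split}
\sum_{z\in Y}\log|f'|_{U_j(z)}&=\sum_c\log|Q|_{U_j(c)}\\
&=D\sum_c\max\bigl(\cG_v(c),3^{-j}\log R\bigr)+O\bigl(\sqrt{jE_j}\bigr).
\end{split}
\end{equation}
The last sum over $c$ lies between $h_v$ and $h_v+3^{-j}\log R$.

For each disc $U$ of level $\ell$ we have $\int_{e\supset U}\omega(e)\,de=(1-3^{-\ell})\log R$. Expanding $E_\ell$ therefore gives
\[
\sum_{z,z'\in Y}\log\diam(U_\ell(z)\cup U_\ell(z'))=D^23^{-\ell}\log R-E_\ell.
\]
Since $f$ permutes $Y$, the diagonal terms add up to
$D\log R-\sum_{j=1}^\ell\sum_z\log|f'|_{U_j(z)}$. Hence
\begin{equation}\label{discbound}
\log|\disc Y|\leq D\Bigl(\ell h_v+\bigl(D3^{-\ell}-\tfrac12\bigr)\log R\Bigr)-E_\ell+O\bigl(\ell^{3/2}\sqrt{E_\ell}\bigr).
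\end{equation}
Taking $\ell=\lceil\log_3D\rceil$ proves (i).

Now let $j=\lceil 30\log n\rceil$. In case (iii), $\sum_v\log|\disc Y|_v\geq0$, so \eqref{discbound} gives $E_j\leq E_\ell=O(nD)$ at every cusp. The product of the $|f'|_{U_j(z)}$ along a cycle is at least $\max(1,|\lambda|)$. So (iii) follows from \eqref{Qbound}.

For (ii), note that $|f'(z)|=|f'|_{U_j(z)}$ unless $z\in U_j(-a)$. If $U_j(-a)$ is a disc, the discs between it and $U_{j-1}(-a)$ form a chain of length at least $\delta2^{-j}$ on which $\omega(e)\leq(2/3)^{j-1}$. Thus
\[
|Y\cap U_j(-a)|\leq Dn^{-10}+n^C\sqrt{E_n}.
\]
On cycles that meet $U_j(-a)$ we use only $|\lambda-1|\geq1$. Lemma~\ref{sep} and \eqref{Qbound} then give
\[
\sum_{z\in Y}\log|\lambda-1|\geq nDh_v-n^C\sqrt{E_n}-o(D).
\]
Put $p=D3^{-n}\le1/2$. By \eqref{mult}, and \eqref{discbound} with $\ell=n$, the sum in (ii) is at least
\[
D(\tfrac12-p)\log R+\tfrac12E_n-o(D).
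\]
It suffices to show that $E_n\geq\delta pD$.

Let $d_i$ be the number of maximal discs in $f^{-i}(\{|x|\leq R^2\})$ on which $f^i$ has degree one. Then $d_0=1$. We have $d_{i+1}=3d_i-2$ if one of these discs contains $f(-a)$, and $d_{i+1}=3d_i$ otherwise. Suppose that the first case always occurs. Then there is one such disc for each $i$, it contains both $f(-a)$ and $f^2(-a)$, and its radius tends to $0$. So $f(-a)$ is a noncritical fixed point. This means $f(-a)=2a$, contrary to \eqref{hyp}. Therefore $d_n\geq\delta3^n$. Each of these $d_n$ discs is joined to the disc of level $n$ inside it by a chain of length $\log R$ on which $\omega(e)=3^{-n}$, and hence $|x_e|\geq p$. So $E_n\geq\delta3^np^2$.
\end{proof}

\begin{lem}\label{lower}
The product of $z-z'$ over $z\in P_n$ and roots $z'\notin P_n$ of $f^n(x)-x$ has degree $O(n3^{n/2})$.
\end{lem}
\begin{proof}
There are $O(3^{n/2})$ such $z'$. Let $q$ be the period of $z'$ or, if $(f^n)'(z')=1$, the least multiple of the period with $(f^q)'(z')=1$. In the second case $q$ is bounded, so $q$ is always a proper divisor of $n$. Then $\Phi_n(z')$ divides the value at $z'$ of $(f^n(x)-x)/(f^q(x)-x)$. This value is $\sum_{i<n/q}(f^q)'(z')^i$, which is nonzero and has absolute value at most $R^{2n}$ at each cusp.
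\end{proof}

\section{Equidistribution}\label{equi}

A \emph{packet} is a nonempty set $Z\subset P_n$ stable under $f$ and $\Gal(\Kbar/\Bbbk(B))$. We put $D=|Z|\geq n$ and $L=\log D$. We also write $Z$ for the corresponding smooth complex curve, a possibly disconnected $D$-sheeted branched cover of $B$. It carries the functions $z_j=f^j(z)$ for $j\in\Z/n\Z$, and $f$ acts on it by shifting the index. All constants are independent of the packet.

Let $\pi:B\to\A^1$ be a finite morphism over $\Bbbk$. Let $dA$ and $\sigma_r$ be the pullbacks, to $B$ or to $Z$, of area and of the uniform probability measure on the circle of radius $r$. A \emph{chart} is a relatively compact disc in $B$ near whose closure $\pi$ is a coordinate, which we then call $t$. Every point lies in a chart for some choice of $\pi$. Below, $\sigma$ is either $\sigma_r$ for a fixed $r$, or $dA$ on a fixed chart.

\begin{lem}\label{product}
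Suppose that $0\neq g\in\Bbbk[B]$ satisfies $\log|g|_w\leq M(C_w+C\log^+|\pi|_w)$ at every place $w$ of $\Bbbk$, where $M\geq1$ and almost all $C_w$ are zero. Then
\[
\int\bigl|\log|g|\bigr|\,d\sigma=O(M),\qquad\sum_{g(t)=0}(1+\log^+|\pi(t)|)=O(M),
\]
where zeros are counted with multiplicity.
\end{lem}
\begin{proof}
The norm of $g$ to $\Bbbk[\pi]$ has the form $e\prod(\pi-\xi)$, with $O(M)$ factors. By Jensen's formula and Gauss's lemma, $\log|e|_w+\sum\log^+|\xi|_w\leq MC_w\deg\pi$ for all $w$. The product formula now gives $\log|e|=O(M)$ and $\sum\log^+|\xi|=O(M)$. This proves both claims for the norm. They follow for $g$ by using the upper bound on the other sheets of $\pi$.
\end{proof}

The next result uses the energy method of Favre and Rivera-Letelier \cite{FRL}.

\begin{prop}\label{equid}
Let $Z$ be a packet.
\begin{enumerate}
\item[(i)] Let $F_t$ be a measurable family of compactly supported functions on $\C$ with $\|\nabla F_t\|_2\leq M$ and Lipschitz constant at most $e^{2L^3}$. Then
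\[
\int\Bigl|\sum_{z\in Z_t}F_t(z)-D\int F_t\,d\omega_t\Bigr|\,d\sigma(t)=O(ML^2\sqrt D+1).
\]
\item[(ii)] If $g(t,x)$ is smooth and supported in a fixed compact set over a chart, then
\[
\int_Zg\,dd^c|z_0|^2=D\int g\,T\wedge dd^c|x|^2+O(D^{2/3}\|g\|_{C^2}).
\]
\item[(iii)] Let $N\leq\min(n,L^2)$, and let $\cL$ be the set of nonzero residues modulo $n$ of the integers $l$ with $|l|<N$. Then, for a suitable $C$,
\[
\int_Z\sum_{l\in\cL}\log^+\frac{L^{-C}}{|z_0-z_l|}\,d\sigma=O(D\log L).
\]
The sum of $1+\log^+|\pi|$ over the zeros of $\prod_{l\in\cL}(z_0-z_l)$ on $Z$ is also $O(D\log L)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X$ be a set of $q\geq2$ points in a filled Julia set. Write its Vandermonde determinant in the monic basis $\prod_jf^j(x)^{e_j}$, with $e_j\in\{0,1,2\}$. As in \cite{Baker}, this gives, at every place,
\begin{equation}\label{vander}
\log|\disc X|_w\leq q\log q\,(C_w+C\log^+|\pi|_w).
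\end{equation}
Over $\C$, let $X_\rho$ be the sum of the uniform probability measures on the circles of radius $\rho<1$ about the points of $X$. Let $\mathcal E\geq0$ be the logarithmic energy of $X_\rho-q\omega_t$. Expanding it gives
\begin{equation}\label{energy}
\mathcal E+\sum_{x\neq x'}\log^+\frac{\rho}{|x-x'|}\leq-\log|\disc X|+q\log\frac1\rho+Cq^2\rho^\alpha.
\end{equation}

For (i), take $X=Z_t$ and $\rho=e^{-L^4}$. Lemma~\ref{product} and \eqref{vander} give $\int\mathcal E\,d\sigma=O(DL^4)$. By Cauchy--Schwarz, the integrand in (i) is $O(M\sqrt{\mathcal E}+1)$.

For (ii), integrate by parts, using the Poincar\'e--Lelong formula for $\prod(x-z)$. Then apply (i) to a cutoff of $F_t(z)=\int\log|x-z|\,g_{t\bar t}(t,x)\,dA(x)$.

For (iii), take $X=\{z_0,\dots,z_{q-1}\}$ with $q=\min(n,2N)$, and $\rho=L^{-C}$. Sum \eqref{energy} over $z\in Z_t$, and apply Lemma~\ref{product} to $\prod_z\disc X$ with $M=DN\log L$. Each $l\in\cL$ occurs at least $N$ times as a difference of indices, and $Z$ is stable under $f$. Dividing by $N$ gives both claims.
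\end{proof}

We will also use exponential mixing \cite{DS}. For a compactly supported Lipschitz function $F$, put $F^{[j]}(x)=3^{-j}\sum_{f_t^j(y)=x}F(y)$. Then $\|\nabla(F\circ f_t^j)\|_2=3^{j/2}\|\nabla F\|_2$ and $\|\nabla F^{[j]}\|_2\leq3^{-j/2}\|\nabla F\|_2$. Since $\omega_t$ has bounded local potentials, the Poincar\'e inequality gives
\begin{equation}\label{mixing}
\int\Bigl|F^{[j]}-\int F\,d\omega_t\Bigr|\,d\omega=O(3^{-j/2}\|\nabla F\|_2),
\end{equation}
where $\omega$ is either $\omega_t$ or spherical area.

\section{Expansion}\label{expansion}

In this section we work over a chart. Put $\Lambda_j=\partial_xf^j$, $\kappa_j=\partial_tf^j$ and $u_j=dz_j/dt$. Then
\begin{equation}\label{rec}
u_{i+j}=\Lambda_j(z_i)u_i+\kappa_j(z_i).
\end{equation}
The function $z_j$ is bounded over the chart and has degree $O(D)$, so $\int_Z|u_j|^2dA=O(D)$.

Where $f^j$ is bounded, its derivatives of any fixed order are $O(C^j)$. A \emph{test function} for a condition $|F|\leq M$, where $F=\Lambda_j$ or $\kappa_j$ and $M\ge1$, is a product of smooth bump functions of $F/M$, of $f^j$ and of $t$. We choose it to vanish where $|F|\geq2M$, and to equal $1$ over the chart where $|F|\leq M$ and $f^j$ is within distance $1$ of the filled Julia set. Its $C^3$ norm is $O(C^j)$.

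The first lemma uses an idea of De Th\'elin, Gauthier and Vigny \cite{DGV}.

\begin{lem}\label{area}
Both $\omega_t\{x:|\Lambda_j|\leq2\cdot3^{j/4}\}$ and $\mu_c\{t:|\kappa_j(c)|\leq2\cdot3^{j/4}\}$ are $O(e^{-\delta j})$.
\end{lem}
\begin{proof}
Let $F_j$ be the function $x\mapsto f_t^j(x)$ or $t\mapsto f_t^j(c(t))$. Its derivative is $\Lambda_j$ or $\kappa_j(c)$, and has degree $O(3^j)$. Let $\chi$ be a fixed bump function times a bump function of $3^{-j/4}F_j'$, equal to $1$ on the set in question. Then $dd^c\chi$ has mass $O(3^j)$. On $\supp\chi$, the spherical derivative of $F_{j+i}$ is $O(C^i3^{j/4})$. Replace the potential of the measure by $\frac123^{-j-i}\log(1+|F_{j+i}|^2)$. This shows that $\chi$ has integral $O(C^{2i}3^{-j/2}+3^{-i})$. Take $i$ to be a small multiple of $j$.
\end{proof}

The second is a form of a lemma of Przytycki \cite{Prz}. It holds on all of $B$.

\begin{lem}\label{spacing}
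Suppose that $x$ has bounded orbit under $f_t$ and is not attracted to an attracting cycle. If $x$ and $f_t^i(x)$ are within $\rho$ of $c$, where $i\geq1$, then $\rho\geq(2+|\pi(t)|)^{-Ci}$.
\end{lem}
\begin{proof}
Otherwise $|(f_t^i)'|<1/10$ on the disc of radius $2\rho$ about $c$, and $f_t^i$ maps this disc compactly into itself.
\end{proof}

For related estimates on typical orbits of marked points, see \cite{JX1}.

\begin{lem}\label{vertical}
Let $\tau=T\wedge dd^c|x|^2$. Then $\tau\{|\Lambda_q|\leq2\cdot3^{q/5}\}=O(\exp(-q^{1/9}))$.
\end{lem}
\begin{proof}
Let $p=\lfloor\epsilon q^{1/8}\rfloor$ with $\epsilon$ small. Choose $j\equiv q\pmod p$ with $q^{1/8}\leq j<q^{1/8}+p$. We bound separately the first $j$ factors of $\Lambda_q$ and the later blocks of length $p$.

Let $\chi$ be a test function for $|\Lambda_p|\leq3^{p/4}$, and let $i\geq j$. The functions $g_i=(|x|^2)^{[i]}$ are plurisubharmonic and locally uniformly bounded. By \eqref{mixing} they converge in $L^1_{\rm loc}$, at rate $3^{-i/2}$, to $g(t)=\int|x|^2d\omega_t$. Since $\cG\circ f=3\cG$,
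\[
\int\chi\circ f^i\,d\tau=\int\cG\,dd^c\chi\wedge dd^cg_i.
\]
Mollifying $\cG$ at scale $\rho=3^{-j/8}$ shows that replacing $g_i$ by $g$ costs $O(C^p(\rho^\alpha+\rho^{-2}3^{-j/2}))$. After this replacement the integral equals $\int(\int\chi\,d\omega_t)\,dd^cg$. By Lemma~\ref{area}, $\int\chi\circ f^i\,d\tau=O(e^{-\delta p})$.

It remains to show that $\tau\{|\Lambda_j|\leq e^{-j^7}\}=O(e^{-j})$. Let $(t,x)\in\supp\tau$ lie in this set. By Lemma~\ref{spacing}, at most two of the factors $|f'(f^i(x))|$ with $i<j$ are less than $C^{-j}$. So for some $k\in\{3,4,5\}$, no factor lies in $(e^{-j^{k+1}},e^{-j^k}]$. Some factor is at most $e^{-j^{k+1}}$; let $i$ be the first such index. Then $|\Lambda_i(x)|\geq e^{-3j^k}$, and $f^i(x)$ is within $e^{-j^{k+1}/2}$ of a critical point $c$. By Rouch\'e's theorem, $x$ is within $\rho=e^{-j^3}$ of $f_t^{-i}(c)$.

The curve $f^i(x)=c$ has area $O(3^i)$. By Lelong's inequality, its $\rho$-neighborhood is covered by $O(3^i\rho^{-2})$ balls of radius $3\rho$. Each has $\tau$-measure $O(\rho^{2+\alpha})$, because $\cG$ is H\"older. Summing over $i<j$ finishes the proof.
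\end{proof}

\begin{lem}\label{slopes}
For $q\leq L^{1/2}$ there is a function $V(t,x)$ with $\|V\|_{C^1}=O(C^q)$ and
\[
\int_Z|u_j-V(t,z_j)|^2dA=O(D\exp(-q^{1/9}))\quad\text{for all }j.
\]
If $E\subset Z$ has area $O(D\exp(-L^{0.6}))$, then $\int_E|u_j|^2dA=O(D\exp(-L^{1/20}))$.
\end{lem}
\begin{proof}
We may take $j=0$. Let $\chi$ be a test function for $|\Lambda_q|\leq3^{q/5}$. Let $V=-(1-\chi)\kappa_q/\Lambda_q$, cut off away from the filled Julia sets by a bump function of $f^q$. By \eqref{rec}, $u_0-V=(1-\chi)u_q/\Lambda_q+\chi u_0$ on $Z$. The square integral of the first term is $O(3^{-2q/5}D)$. That of the second is bounded by Proposition~\ref{equid}(ii) and Lemma~\ref{vertical}. For the last claim, take $q=\lfloor L^{1/2}\rfloor$.
\end{proof}

For the rest of the paper, put
\[
s=\lfloor L^{1/1000}\rfloor,\qquad m=s^{21}.
\]
A quantity is \emph{negligible} if it is $O(De^{-\delta s})$. It remains so after multiplication by any fixed power of $L$.

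Let $v_\eta(y)$ be the convolution of $\log|y|$ with a standard radial mollifier supported in $|y|\leq\eta$. Define positive measures on $Z$ by
\[
\nu^\eta_{c,k}=dd^cv_\eta(z_k-c).
\]
These are smoothed counts of the points where $z_k=c$, and $f$ permutes them. For $e^{-L^3}\leq\eta\leq1$ and smooth $\chi$ supported in the chart, integration by parts and Proposition~\ref{equid}(i) give
\begin{equation}\label{mass}
\int\chi\,d\nu^\eta_{c,k}=D\int\chi\,d\mu_c+O\bigl(\|\chi\|_{C^2}(D^{2/3}+D\eta^\alpha)\bigr).
\end{equation}

\begin{prop}\label{typical}
Fix $\epsilon>0$, and let $e^{-L^3}\leq\eta\leq e^{-m^2}$. The following sets have negligible $\nu^\eta_{c,0}$-measure:
\begin{enumerate}
\item[(i)] the set where $|\kappa_m(c)|\leq3^{m/4}$;
\item[(ii)] the set where $|\Lambda_s(z_j)|\leq3^{s/4}$ for some $j$ with $m\leq|j|\leq(1-\epsilon)\log_3D$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from \eqref{mass} and Lemma~\ref{area}.

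For (ii), fix $j$. Let $\chi$ be a test function for $|\Lambda_s|\leq3^{s/4}$, and let $v(x)=v_\eta(x-c)$, cut off outside a large disc. Take $V$ from Lemma~\ref{slopes} with $q=s^{20}$. The density of $dd^c[\chi(t,z_j)]$ on $Z$ is a quadratic expression in $u_j,\bar u_j$, with coefficients $O(C^s)$. Let $\Psi(t,z_j)$ be the result of replacing $u_j$ by $V$. This changes the density by a negligible amount in $L^1$, and $\|\Psi\|_{C^1}=O(C^q)$. Writing $\approx$ for equality up to a negligible error, we get
\begin{align*}
\int\chi(t,z_j)\,d\nu^\eta_{c,0}
&\approx\int_Zv(z_0)\Psi(t,z_j)\,dA\\
&\approx D\int\Bigl(\int v\,d\omega_t\Bigr)\Bigl(\int\Psi\,d\omega_t\Bigr)dA
\approx\int_Z\cG_c\,dd^c[\chi(t,z_0)].
\end{align*}
For the second step, apply Proposition~\ref{equid}(i) to $v\cdot(\Psi\circ f^j)$ if $j>0$, and to $\Psi\cdot(v\circ f^{|j|})$ if $j<0$, and then use \eqref{mixing}. The total error is
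\[
O\bigl(C^qL^C(3^{|j|/2}\sqrt D+3^{-|j|/2}D)\bigr),
\]
which is negligible in the stated range. The third step uses $\int v\,d\omega_t=\cG_c+O(\eta^\alpha)$, Proposition~\ref{equid}(i), and the definition of $\Psi$.

Finally, replace $\cG_c$ by its mollification $\widetilde\cG_c$ at scale $e^{-s^2}$, at negligible cost. Integrating by parts and applying Proposition~\ref{equid}(i) once more, the last integral is $\approx D\int(\int\chi\,d\omega_t)\,dd^c\widetilde\cG_c$. This is negligible by Lemma~\ref{area}.
\end{proof}

\section{Ramification and Galois orbits}\label{ram}

A \emph{class} is an orbit on $P_n$ of the group generated by $f$ and all inertia groups over points of $B$. The conjugates of a class under $\Gal(\Kbar/\Bbbk(B))$ are classes, and their union is a packet.

\begin{prop}\label{half}
There is $\theta>1/2$ such that, for large $n$, every class $Y$ satisfies $|Y|\geq3^{\theta n}$.
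\end{prop}
\begin{proof}
Let $Z$ be the union of the conjugates of $Y$, and let $\cR$ be the degree of the ramification divisor of $Z\to B$. Each orbit of an inertia group lies in one class. So $\cR$ is at most the degree of the product of the discriminants of the classes in $Z$. By Proposition~\ref{local}(i),
\begin{equation}\label{upper}
\cR\leq Dh\log_3|Y|+O(D).
\end{equation}

Choose smooth functions $\chi_a,\chi_{-a}:B\to[0,1]$, whose supports are compact and avoid the zeros of $a$ and of $d\pi$, such that
\[
M=\sum_c\int\chi_c\,d\mu_c>h/2.
\]
If $\mu_a\neq\mu_{-a}$, we can and do take the supports to be disjoint, and we put $i=0$. Otherwise we fix $i$ with $f^i(a)=f^i(-a)$, by Lemma~\ref{equal}. In view of \eqref{upper}, it suffices to prove $\cR\geq(M-o(1))nD$.

Put $N=\min(n,\lfloor L^2\rfloor)$, $S=L/11$, $\eta=e^{-S}$ and $\eta'=e^{-4s}$. The function $\beta=v_{\eta'}-v_\eta\geq0$ is supported in $|y|\leq\eta'$, where it is at most $\log(C\eta'/(|y|+\eta))$. With $u_l=dz_l/d\pi$, define functions on $Z$ by
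\[
\psi=\sum_c\sum_{k=0}^{N-1}\chi_c\,\beta(z_k-c),\qquad
\phi=\min\Bigl(S,\ \log^+\bigl(e^{-L^{0.7}}\max_{0\leq l\leq N+L}|u_l|\bigr)\Bigr).
\]
We apply Cauchy--Schwarz to the Dirichlet form $\langle\phi,\psi\rangle=\int d\phi\wedge d^c\psi$ on the compactification of $Z$.

\emph{Step 1: the energy of $\phi$.} The poles of all the $u_l$ are bounded by one divisor of degree $\cR+O(D)$. The Laplacian of the $\log^+$ term in $\phi$ is at least minus this divisor. Integration by parts gives
\[
\langle\phi,\phi\rangle\leq S(\cR+O(D)).
\]

\emph{Step 2: the pairing.} By Proposition~\ref{equid}(i), the set $|z_k-c|\leq\eta'$ has negligible area over $\supp\chi_c$. Also $\beta(z_k-c)$ has energy $O(SD)$. So the terms involving derivatives of $\chi_c$ are negligible, and
\begin{equation}\label{ddpsi}
-dd^c\psi=\sum_{c,k}\chi_c\,(\nu^\eta_{c,k}-\nu^{\eta'}_{c,k})
\end{equation}
up to a measure of negligible total variation. Over $\supp\chi_c$, the set where $\phi>0$ has area $O(L^2De^{-2L^{0.7}})$, and $\nu^{\eta'}_{c,k}\leq Ce^{8s}(1+|u_k|^2)\,dA$. By Lemma~\ref{slopes}, $\int\chi_c\phi\,d\nu^{\eta'}_{c,k}$ is negligible.

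Now take a point with $|z_0-c|\leq\eta$ outside the sets in Proposition~\ref{typical}, with $\epsilon=1/2$. We claim that some $|u_l|$ with $0\le l\leq L$ is at least $e^{S-m^2}$. If this fails for $l=0$, then \eqref{rec} gives $|u_m|\geq\frac123^{m/4}$, since $\Lambda_m(z_0)$ and $\kappa_m(z_0)-\kappa_m(c)$ are $O(C^m\eta)$. By \eqref{rec} again, each further block of length $s$ multiplies $|u_l|$ by at least $\frac123^{s/4}$, until $l$ reaches $\frac12\log_3D$. At that time $|u_l|\geq D^{1/10}$, which proves the claim. Hence $\phi\geq(1-o(1))S$ outside a set of negligible $\nu^\eta_{c,k}$-measure. By \eqref{mass},
\[
\langle\phi,\psi\rangle\geq(M-o(1))SND.
\]

\emph{Step 3: the energy of $\psi$.} With $\cL$ as in Proposition~\ref{equid}(iii), put
\[
H_l=\log\frac{e^{-2s}}{|z_i-z_{i+l}|},\qquad\Theta=\sum_{l\in\cL}H_l^+,\qquad X=\sum_c\int\chi_c\Theta\,d\nu^\eta_{c,0}.
\]
On the support of $\chi_c\nu^\eta_{c,0}$, suppose that a term $\chi_{c'}\beta(z_l-c')$ with $(c',l)\ne(c,0)$ and $|l|<N$ is nonzero. Then $l\neq0$ and $|z_i-z_{i+l}|\leq C(|z_l-c'|+\eta)$, so the term is at most $H_l^+$. By \eqref{ddpsi} and \eqref{mass}, $\langle\psi,\psi\rangle\leq(M+o(1))SND+NX$. Cauchy--Schwarz now gives
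\begin{equation}\label{extremal}
\cR+O(D)\geq ND\,\frac{M^2-o(1)}{M+o(1)+X/(SD)}.
\end{equation}

\emph{Step 4: a first bound for $X$.} Fix $r$ with $|\pi|<r/2$ on the supports of the $\chi_c$. Let $\mathcal Z$ be the divisor of zeros of $\prod_{l\in\cL}(z_i-z_{i+l})$ on $Z$, and let $J$ be the number of $l\in\cL$ with $H_l\geq0$. Proposition~\ref{equid}(iii) shows that
\begin{equation}\label{pairs}
\int\Theta\,d\sigma_r,\qquad s\int J\,d\sigma_r,\qquad\sum_{\mathcal Z}(1+\log^+|\pi|)\qquad\text{are }O(D\log L).
\end{equation}
Choose $C$ such that $w=v_\eta(z_0-c)-C-C\log^+|\pi/r|$ is negative on $Z$. Let $w'=\max(w,3S\log|\pi/r|)$ where $|\pi|\leq r$, and $w'=0$ elsewhere. Then $-2S\leq w'\leq0$ and $dd^cw'\geq\chi_c\nu^\eta_{c,0}-3S\sigma_r$. Also $dd^c\Theta\geq-\mathcal Z$. Integrating by parts and using \eqref{pairs}, we get $X=O(SD\log L)$.

By \eqref{upper} we have $\cR=O(DL)$, so \eqref{extremal} gives $N=O(L\log L)$. Therefore $N=n$ and $n=O(L\log L)$.

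\emph{Step 5: a better bound for $X$.} By Lemma~\ref{sep} there is $A=O(n)$ such that
\[
\Theta'=\sum_{l\in\cL}(H_l-A\log^+|\pi/r|)^+
\]
has compact support in $Z$. It equals $\Theta$ where $|\pi|\leq r$, and $dd^c\Theta'\geq-\mathcal Z-AJ\sigma_r$. Since $dd^cw=\nu^\eta_{c,0}-C\sigma_r$,
\[
\int\Theta'\,d\nu^\eta_{c,0}\leq C\int\Theta\,d\sigma_r+\sum_{\mathcal Z}|w|+A\int|w|J\,d\sigma_r.
\]
At a point of $\mathcal Z$ the cycle is parabolic. In particular $f'\neq0$ along it, so $\mathcal Z$ is invariant under $f$. By Lemma~\ref{spacing}, the proportion of this cycle within $e^{-y}$ of $c$ is $O((1+\log^+|\pi|)/y)$. So the average of $|w|$ along the cycle is $O((1+\log^+|\pi|)\log L)$, and $\sum_{\mathcal Z}|w|=O(D\log^2L)$.

By Proposition~\ref{equid}(i), we have $|w|\leq C\log L$ outside a set of $\sigma_r$-measure $O(DL^{-10})$. So the last term is $O(nD\log^2L/s)=o(SD)$. Thus $X=o(SD)$, and \eqref{extremal} gives $\cR\geq(M-o(1))nD$.
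\end{proof}

\section{Singular points}\label{sing}

In this section $Z$ is a packet with $D\geq3^{\theta n}$, where $\theta>1/2$ is fixed. A point of $Z$ is \emph{singular} if it maps to a singular point of the curve $f^n(x)=x$ in $B\times\A^1$. At such a point $\lambda=1$. We count zeros with multiplicity.

\begin{prop}\label{few}
The function $\lambda-1$ has $o(D)$ zeros at singular points of $Z$.
\end{prop}

The total number of zeros of $\lambda-1$ has order $nD$, so we must account for all but a proportion $o(1/n)$ of them. We do this by matching them with zeros of $\lambda$.

Put $\eta=e^{-n^2}$, $\nu_{c,k}=\nu^\eta_{c,k}$ and $\rho=e^{-m^2}$. A point $p\in Z$ over a chart is \emph{good for $c$} if
\[
|z_0-c|\leq\eta,\quad|\kappa_m(c)|\geq3^{m/4},\quad|\Lambda_s(z_j)|\geq3^{s/4}\ \text{ for }m\leq j\leq n-m.
\]
Because $\theta>1/2$, Proposition~\ref{typical} covers all $m\le|j|\leq n/2$. So the points that are not good have negligible $\nu_{c,0}$-measure.

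We also note that, over a chart,
\begin{equation}\label{smallarea}
\text{the set }\{|\lambda|<3^{n/4}\}\subset Z\text{ has area }O(D\exp(-L^{0.6})).
\end{equation}
Indeed $|\lambda|^j=\prod_k|\Lambda_j(z_k)|$, and we apply Lemma~\ref{area} and Proposition~\ref{equid}(i) with $j=\lfloor L^{2/3}\rfloor$.

\begin{lem}\label{discs}
Each good point $p$ is the center of a disc $\mathbb D_p\subset Z$ of radius $\rho$ in the coordinate $x=z_{-m}$. This disc contains no singular point, and on it $dt/dx$ and all $dz_j/dx$ are $O(C^m)$. Outside a set of $p$ of negligible $\nu_{c,0}$-measure, the component $W_p$ of $\{|\lambda|\leq1\}$ through $p$ lies in $\frac12\mathbb D_p$.
\end{lem}
\begin{proof}
Consider a point of the curve $f^n(x)=x$ at which $t$ and all $z_j$ are within $\sqrt\rho$ of their values at $p$. Take a Zariski tangent vector there. Running \eqref{rec} backward from time $n-m$ to time $m$, in blocks of length $s$, gives $|dz_j|\leq C^s(|dt|+|dx|)$ for $m\leq j\leq n-m$. It also gives
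\begin{equation}\label{back}
|dz_m|\leq C^s|dt|+e^{-\delta n}|dx|.
\end{equation}
Running it forward gives $|dz_j|\leq C^m(|dt|+|dx|)$ for $|j|\leq m$. On the other hand, $dz_m=\Lambda_m(z_0)dz_0+\kappa_m(z_0)dt$, where $|\Lambda_m(z_0)|\leq C^m\sqrt\rho$ and $|\kappa_m(z_0)|\geq\frac123^{m/4}$. Hence $|dt|\leq|dx|$. So the curve is smooth at this point, $x$ is a local coordinate, and the derivative bounds hold. As $C^m\rho<\sqrt\rho$, continuation along radii produces $\mathbb D_p$.

We have $|\lambda|<1$ at $p$ and $|\lambda|\leq C^n$ on $\mathbb D_p$. Suppose that $W_p\not\subset\frac12\mathbb D_p$. Beurling's projection theorem then gives $|\lambda|\leq C$ on $n^{-2}\mathbb D_p$. Choose a maximal set of such $p$ whose discs $\frac14n^{-2}\mathbb D_p$ are disjoint. By \eqref{smallarea} and Lemma~\ref{slopes}, it has $O(n^4\rho^{-2}D\exp(-L^{1/20}))$ elements. This is negligible, since $m^2\leq L^{0.042}$. The doubled discs cover all such $p$. Each has $\nu_{c,0}$-measure $O(n^2)$, because the potential of $\nu_{c,0}$ is $O(n^2)$.
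\end{proof}

Fix a Hermitian metric on $B$. A component $W$ of $\{|\lambda|\leq1\}$ is \emph{tame} if it is compact, contains no singular point, and has image of diameter at most $n^{-2}$ in $B$. A zero of $\lambda-1$ is \emph{tame} if it lies in a tame component.

By the argument principle, a tame $W$ contains equally many zeros of $\lambda-1$ and of $\lambda$. Over a fixed compact set, $|z_k-c|\leq\eta$ implies $|\lambda|<1$, so this number is $\sum_{c,k}\nu_{c,k}(W)$. Lemma~\ref{discs} and \eqref{mass} show that, for every smooth compactly supported $\chi$ on $B$,
\begin{equation}\label{tame}
\sum_{\text{tame zeros}}\chi=nD\int\chi\,d\mu+o(D).
\end{equation}

\begin{lem}\label{compact}
Over any fixed compact subset of $B$, all but $o(D)$ zeros of $\lambda-1$ are tame.
\end{lem}
\begin{proof}
If $\supp\mu$ is compact, this follows from \eqref{tame} and Proposition~\ref{local}(iii).

Otherwise there is a parameter near a cusp at which one critical point escapes and the other is active. By Montel's theorem the second is periodic at a nearby parameter. So there is a closed disc $U$ of hyperbolic parameters. Put
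\[
F(t)=\sum_{z\in Z_t}\log|\lambda-1|-nD(\log3+\cG_a+\cG_{-a}).
\]
We have $\log|\lambda-1|\leq n\log3+\sum_{c,k}v_\eta(z_k-c)+3^{-n/4}$, with an additional error $O(n^3)$ on the set in \eqref{smallarea}. By Proposition~\ref{equid}(i), $F^+=o(D)$ in $L^1_{\rm loc}$. Over $U$, the points of $Z$ stay away from the critical points and $|\lambda|\geq e^{\delta n}$. So the same argument gives $F=o(D)$ in $L^1(U)$.

Choose a smooth compactly supported $\chi\geq0$ that is at least $1$ on the given compact set and is subharmonic outside $U$. Such a function is obtained by smoothing a multiple of the Green function of a large domain with pole in $U$. Then $\int\chi\,dd^cF=\int F\,dd^c\chi\leq o(D)$. Subtracting \eqref{tame} proves the lemma.
\end{proof}

Near the cusps we use a quantitative form of the fact that tangencies of a curve with a lamination are isolated \cite{BLS}.

\begin{lem}\label{tangent}
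Let $g_1,\dots,g_q$ be holomorphic functions on the unit disc with disjoint graphs. Suppose that $|g_i|\leq1$ and $\max_{|w|\leq1/2}|g_i|\geq e^{-A}$ for all $i$, where $A\geq1$. Then
\[
\sum_i\sum_{|w|\leq1/2}(\ord_wg_i-1)^+=O(A),
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
By S\l odkowski's theorem \cite{Slod}, there is a holomorphic motion $H_w$ of $\C$ with $H_w(g_i(0))=g_i(w)$ that is the identity outside the disc of radius $2$. The map $\xi(w)=H_w^{-1}(0)$ is bounded by $2$. It is quasiregular, with dilatation at $w$ bounded by that of $H_w$ \cite[Chapter IV]{DH}. At a zero of $g_i$, it takes the value $g_i(0)$ with local degree equal to the order of the zero.

If there is such a zero in $|w|\leq1/2$, then the uniform H\"older continuity of $H_w$ shows that $\xi$ has oscillation at least $e^{-CA}$ on that disc. On $|w|<3/4$, write $\xi$ as a uniformly quasiconformal self-map fixing $0$, followed by a holomorphic function $F$. Jensen's formula for $F'$ gives the result.
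\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
By Lemma~\ref{compact}, it is enough to work in a fixed neighborhood of a cusp $v$. Zeros of $\lambda-1$ lie over the bifurcation locus, so we may assume that this locus accumulates at $v$. Then, after changing the sign of $a$ if necessary, $a$ escapes near $v$, while $-a$ is active and has bounded orbit along a sequence of parameters tending to $v$. It follows that $a$ has a pole at $v$, and that $y=f(-a)/a$ satisfies $|y|<4$ near $v$.

Let $\Omega$ be the region of the $(a,b)$-plane where $|a|>C$ and $|y|<5$. The B\"ottcher coordinate satisfies
\[
w=\log\varphi(f(a))=\log(-4a^3)+O(|a|^{-2}),
\]
so $(w,y)$ are coordinates on the universal cover of $\Omega$. Each polynomial in $\Omega$ has at most one cycle of parabolic petals.

First consider a zero of $\lambda-1$ at which $z$ specializes to a point of period $n/q$, with $q>1$. The multiplier of that point is a primitive $q$th root of unity. The roots of $f^n(x)-x$ specializing to it are one root $z'\notin P_n$ and $q$ points of the cycle of $z$. All their differences have the same valuation. By \eqref{mult} and Lemma~\ref{lower}, there are $O(n^23^{n/2})=o(D)$ zeros of this kind.

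Now let $x_0$ have exact period $n$ and multiplier $1$ for a polynomial in $\Omega$. Locally, $f^n(x)-x$ is a unit times $(x-x_0(a,b))^2-\Xi(a,b)$. We claim that $d\Xi\neq0$, following \cite{BuffTan,Levin}. Otherwise, with $x_k=f^k(x_0)$, we have $\sum_{k<n}g(x_k)/\Lambda_{k+1}(x_0)=0$ for every linear polynomial $g$. Taking $g=f'/(x-c)$ shows that
\[
Q(x)=\sum_{k=0}^{n-1}\frac1{\Lambda_k(x_0)(x-x_k)}
\]
vanishes at both critical points. The residue theorem then gives
\[
Q(x)=\sum_{f(x')=x}Q(x')/f'(x')^2.
\]
For a large disc $U$ this yields $\int_U|Q|\leq\int_{f^{-1}(U)}|Q|<\int_U|Q|$, a contradiction.

Thus the locus $\Pi_n\subset\Omega$ of polynomials having such a point $x_0$ is a smooth curve. The singular points that remain to be counted lie over parameters where $B$ meets $\Pi_n$ with multiplicity $e\geq2$. Each such parameter carries at most $ne$ zeros of $\lambda-1$.

The wring deformation of Branner and Hubbard \cite{BH} places any polynomial in a holomorphic family of quasiconformally conjugate polynomials, parametrized by $\operatorname{Re}u>0$, in which $w$ becomes $w+(u-1)\operatorname{Re}w$. So over a fixed half-plane $\operatorname{Re}w>w_0$, the curve $\Pi_n$ is a union of graphs $y=\ell(w)$. They satisfy $|\ell|\leq3$ because $-a$ has bounded orbit, and they are disjoint because $\Pi_n$ is smooth.

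Near $v$, the curve $B$ is the graph of a bounded periodic function $y_B(w)$. It is not a limit of functions $\ell$, even with $n$ varying, since then $-a$ would have bounded orbit at all parameters near $v$. By normality, $\max|\ell-y_B|\geq\delta$ on a fixed disc, for all $n$ and $\ell$.

The parameters near $v$ with $\log|\pi|\leq n^2$ are covered by $O(n^2)$ discs of radius $1/2$ in the $w$-plane, all within distance $O(n^2)$ of that fixed disc. By the two-constants theorem, $\max|\ell-y_B|\geq\exp(-n^C)$ on each of them. Lemma~\ref{tangent} gives $\sum(e-1)\leq n^C$, so these parameters carry $o(D)$ singular zeros. Finally, Lemma~\ref{product} applies to $\prod_{z\in Z}(\lambda-1)$ with $M=nD$. It shows that only $O(D/n)$ zeros have $\log|\pi|>n^2$.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

\begin{prop}\label{oneclass}
For large $n$, the set $P_n$ is a single class.
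\end{prop}
\begin{proof}
Otherwise some class $Y$ has $|Y|\leq3^n/2$. Let $Z$ be the union of its conjugates $Y'$, and put
\[
g=\prod_{Y'}\prod_{z\in Y'}\prod_{z'\notin Y'}(z-z')\in\Bbbk[B],
\]
where $z'$ runs over roots of $f^n(x)-x$. Propositions~\ref{half} and~\ref{local}(ii) give $\deg g\geq\delta D$. On the other hand, inertia permutes transitively the roots that specialize to a given nonsingular point. So the factors of $g$ vanish only at singular points. By \eqref{mult} and Proposition~\ref{few}, $\deg g=o(D)$. This is a contradiction.
\end{proof}

From now on $Z=P_n$. A parameter is \emph{simple} if the zeros of $\lambda-1$ over it are simple, nonsingular, and form one orbit of length $n$ under $f$. An inertia group there is generated by a \emph{swap}: an involution that exchanges two cycles of $P_n$ and fixes all other points.

\begin{lem}\label{simple}
There are at least $\delta D$ simple parameters.
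\end{lem}
\begin{proof}
Suppose first that a critical point is preperiodic for $f$, or that the two critical orbits meet. Then each $f_t$ has at most one cycle of petals. So every tame zero lies over a simple parameter, and \eqref{tame} applies.

Otherwise, by Theorem~\ref{DAO} and Lemma~\ref{equal}, there are finitely many postcritically finite parameters, and $\mu_a\neq\mu_{-a}$. Choose $c$ and a smooth function $0\leq\chi\leq1$, supported in a chart where $a\neq0$, with $\int\chi\,d\mu_c>\int\chi\,d\mu_{-c}$.

Call the zeros of $z_0-c$ \emph{centers}. There are $O(D)$ of them. They form a Galois-stable set, of bounded height by \cite[Theorem 4.1]{CS}. At a center, each $f'(z_j)$ with $j\not\equiv0\pmod n$ is a nonzero algebraic number of bounded height. By the product formula, all but $O(mD/\sqrt n)=o(D)$ centers satisfy
\begin{equation}\label{plain}
|f'(z_j)|\geq e^{-\sqrt n}\quad\text{for }0<|j|\leq m.
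\end{equation}
Consider the centers $p_0$ that satisfy \eqref{plain} and lie in some $W_p\subset\frac12\mathbb D_p$ with $p$ good for $c$. Their number, weighted by $\chi$, is $D\int\chi\,d\mu_c+o(D)$.

At $p_0$ we have $dz_m=\kappa_m(c)\,dt$, so $dt/dx=O(e^{-\delta n})$ by \eqref{back}. Hence $|d(z_0-c)/dx|\geq\frac12e^{-m\sqrt n}$. By Cauchy's estimates, on the disc of radius $\exp(-n^{0.6})$ about $p_0$, the function $z_0-c$ is linear up to a factor $1+o(1)$. On the same disc,
\begin{equation}\label{tails}
|f'(z_k)|\geq\tfrac12e^{-\sqrt n},\qquad\prod_{j=k}^{n-1}|f'(z_j)|\geq e^{\delta(n-k)-n^{0.55}}\qquad(0<k<n).
\end{equation}
So $|\lambda|>1$ on its boundary. Thus $W_p$ contains exactly one zero of $\lambda$ and one zero $p_1$ of $\lambda-1$.

At $p_1$, put $\Lambda=\Lambda_{n-1}(z_1)$. Then $|\Lambda|\geq e^{\delta n}$ and $z_0-c=O(1/|\Lambda|)$. By \eqref{tails}, $f^{n-1}$ has distortion $1+o(1)$ on the disc of radius $\exp(-n^{0.6})/|\Lambda|$ about $z_1$. In the coordinate $y=3c\Lambda(x-c)$, the map $f^n$ therefore tends to $y^2+1/4$, locally uniformly as $n\to\infty$. So it has a quadratic-like restriction with critical point $c$. It follows that the parabolic cycle at $p_1$ attracts $c$. Consequently, distinct centers $p_0$ give points $p_1$ over distinct parameters.

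Each of these parameters carries the $n$ zeros of $\lambda-1$ in the orbit of $p_1$. If it is not simple, it carries at least $n$ more, because $\lambda$ is invariant under $f$. By \eqref{tame} and Lemma~\ref{compact}, the weighted number of all zeros is $nD\int\chi\,d\mu+o(D)$. So at least $D(\int\chi\,d\mu_c-\int\chi\,d\mu_{-c})-o(D)$ parameters are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{red}, it remains to show that $G_n\supset\Aut^0(P_n)$ under our standing assumptions. Let $H$ be the normal subgroup of $G_n$ generated by inertia over simple parameters. By Proposition~\ref{oneclass}, the orbits of $\langle H,f\rangle$ are conjugate under $G_n$. Let $D'$ be their common size. The product of their discriminants has at least $n$ zeros at each simple parameter. Lemma~\ref{simple} and Proposition~\ref{local}(i) give $\delta nD\leq Dh\log_3D'+O(D)$. So each orbit contains at least five cycles.

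A parabolic cycle with $e$ cycles of petals is the specialization of at most $e+1$ cycles of $P_n$, and $f_t$ has at most two cycles of petals. So each inertia group over $B$ acts nontrivially on at most four cycles. It therefore preserves every orbit of $\langle H,f\rangle$, and by Proposition~\ref{oneclass} there is only one orbit. The image of $H$ in $S_{r_n}$ is thus transitive and generated by transpositions, so it is $S_{r_n}$. In particular, any two cycles are exchanged by a swap in $H$.

Since $f$ is not isotrivial, some fixed point $z'$ has nonconstant multiplier $\lambda'$. For large $n$ there is a parameter at which $\lambda'$ is a primitive $n$th root of unity and $\lambda'^n-1$ has a simple zero. The Weierstrass polynomial of $(f^n(x)-x)/(x-z')$ at $z'$ is then Eisenstein, and its roots form a union of cycles of length $n$. So some inertia element $g$ acts as $f$ on one cycle. Take a swap of this cycle with a cycle that $g$ fixes pointwise. Its commutator with $g$ acts as $f$ on one of the two cycles, as $f^{-1}$ on the other, and trivially elsewhere. This element and the swaps generate $\Aut^0(P_n)$.
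\end{proof}

\begin{rem}\label{sharp}
Let $f=x^3+tx^2+2x$ over $\Qbar(t)$, which satisfies condition (1). We claim that $G_n=\Aut^0(P_n)$ for all large primes $n$. The group $G_n$ is generated by inertia over points of $\A^1$. Cycles that specialize to a cycle of period $n$ contribute $0$ to the homomorphism $\Aut(P_n)\to\Z/n\Z$, because inertia preserves the specialization of each point. Cycles that specialize to a fixed point with multiplier $e^{2\pi ij/n}$ contribute $j^{-1}$. The two nonzero fixed points are the roots $z'$ of $x^2+tx+1$. Their multipliers $z'^2$ are reciprocal, so their contributions cancel. Thus the index $n$ occurs, and $G_\infty$ need not be open in $\prod_n\Aut(P_n)$.
\end{rem}

\end{document}
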